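\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\title{Polynomial fluctuations in 1-d Activated Random Walk\\ and the Stochastic Sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of particles in the stationary state of Activated Random Walk on an interval of length $n$ fluctuates by at least $n^{\alpha}$, where $\alpha>0$ is an absolute constant. The same $\alpha$ works for every sleep rate and for the Stochastic (Manna) Sandpile. Thus the fluctuation exponent of these models is strictly positive, which is the property that physicists call super-roughness. As corollaries, the time to forget a stationary state is at least a power of $n$, and the upper large deviation rate for the density of Activated Random Walk vanishes superlinearly at criticality. The proof represents the stationary state as a product measure conditioned on an increasing event, and then inserts polynomially many particles into it while barely changing its law.
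\end{abstract}

\section{Introduction}

In Activated Random Walk (ARW), each particle is either active or asleep. An active particle jumps to a uniformly chosen neighbor at rate $1$ and, when it has a site to itself, falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle lands on it. In the Stochastic Sandpile, the abelian version of Manna's model \cite{Manna}, a site holding at least two particles sends two of them to independently and uniformly chosen neighbors. We study the \emph{driven-dissipative} form of both models on $\ii{1,n}=\{1,\dots,n\}$. Particles that leave the interval are lost, and each time the system comes to rest a new particle is added. The resting configurations form a Markov chain on $\{0,1\}^n$, where $1$ marks an occupied site. Its stationary distribution $\pi_n$ does not depend on where the particles are added \cite{LL,CF}.

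Both models were designed to display \emph{self-organized criticality} \cite{BTW}. That is, $\pi_n$ should be a critical state, with power laws whose exponents do not depend on the details of the dynamics. For ARW in dimension one, the density of this state is now well understood. Let $\rho_c$ be the critical density for fixation on $\mathbb{Z}$, which is less than $1$ for every $\lambda$ by a theorem of Hoffman, Richey, and Rolla \cite{HRR}. Write $|\eta|$ for the number of particles in $\eta\sim\pi_n$. Hoffman, Johnson, and Junge \cite[Theorem~8.4 and Proposition~8.5]{HJJ} proved that
\begin{equation}\label{eq:HJJ}
\P\bigl(\bigl||\eta|-\rho_cn\bigr|\ge\epsilon n\bigr)\le Ce^{-cn}
\end{equation}
for constants $c,C>0$ depending on $\epsilon$ and $\lambda$; see \cite{Forien} for another proof that the density converges. Their estimates underlie the theorem of Forien, Hoffman, Johnson, Meisel, Richey, and Rolla \cite{FHJMRR} that $\rho_c$ is also the threshold for explosivity of ergodic configurations.

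Much less is known about the exponents. Levine and Silvestri \cite[Conjecture~26]{LS} conjectured that the critical state is hyperuniform, so that particle counts fluctuate less than for independent sites. Johnson, Junge, and Meisel \cite[Section~1.4]{JJM} define the \emph{fluctuation exponent} as the infimum of those $a$ for which $\bigl||\eta|-\rho_cn\bigr|\le n^{a}$ with high probability. They conjecture that it also governs avalanches and the time needed to forget a stationary state, and their results correspond to the upper bound $1$ on all three exponents. In the physics literature these models are identified with an elastic line at depinning, and the fluctuation exponent is $\zeta-1$, where $\zeta$ is the roughness exponent of the line \cite{Wiese}. Simulations and heuristics give $\zeta\approx5/4$ \cite{HPC,GDM,SW}. The inequality $\zeta>1$ is called \emph{super-roughness}. It fails for the deterministic Abelian Sandpile on an interval, whose stationary configurations have at most one vacancy. For ARW and the Stochastic Sandpile we know of no published lower bound on the fluctuations that tends to infinity. We prove a polynomial one.

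\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $\alpha>0$, depending only on $\epsilon$, with the following property. Consider ARW with any sleep rate $\lambda\in(0,\infty)$, or the Stochastic Sandpile, and let $\eta\sim\pi_n$. Then for all sufficiently large $n$,
\[
\sup_{y\in\mathbb{R}}\P\bigl(\bigl||\eta|-y\bigr|\le n^{\alpha}\bigr)\le\epsilon .
\]
In particular, there is an absolute constant $\alpha>0$ such that $\operatorname{Var}|\eta|\ge n^{2\alpha}/2$ for all large $n$.
\end{theorem}

The sleep rate affects only how large $n$ must be. The fluctuations are not an effect of the boundary, and they are present at every scale inside the interval. Let $|\eta|_I$ be the number of particles in $I$.

\begin{theorem}\label{thm:local}
For every $\epsilon>0$ there is $\alpha>0$, depending only on $\epsilon$, such that in each of these models, for all sufficiently large $\ell$ and all $n\ge2\ell$,
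\[
\frac1{n-\ell+1}\sum_{I}\,\sup_{y\in\mathbb{R}}\P\bigl(\bigl||\eta|_I-y\bigr|\le \ell^{\alpha}\bigr)\le\epsilon ,
\]
where the sum is over the intervals $I\subseteq\ii{1,n}$ of length $\ell$.
\end{theorem}

Hence in any infinite-volume limit of $\pi_n$ seen from a uniformly random site, the variance of the number of particles in $\ell$ consecutive sites grows at least as a power of $\ell$.

We record two consequences. It is shown in \cite{JJM} that stationary ARW with central or uniform driving forgets its initial state after $o(n)$ steps. The first corollary bounds this remixing time from below.

\begin{corollary}\label{cor:remix}
Let $(\eta_t)$ be the driven-dissipative chain of either model with $\eta_0\sim\pi_n$, driven at sites chosen independently of $\eta_0$ and of the dynamics. With $\epsilon$ and $\alpha$ as in Theorem~\ref{thm:main}, for large $n$ and all $t\le\epsilon n^{\alpha}$,
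\[
\E\bigl\|\P(\eta_t\in\cdot\mid\eta_0)-\pi_n\bigr\|_{\mathrm{TV}}\ge1-2\epsilon .
\]
\end{corollary}

The second concerns the upper tail in \eqref{eq:HJJ}, which is the estimate behind the nucleation argument of \cite{FHJMRR}. Its rate must be of smaller order than $\epsilon$.

\begin{corollary}\label{cor:ld}
There is an absolute constant $\alpha>0$ such that for ARW with any sleep rate and all sufficiently small $\epsilon>0$,
\[
\liminf_{n\to\infty}\frac1n\log\P\bigl(|\eta|\ge(\rho_c+\epsilon)n\bigr)\ge-\epsilon^{1+\alpha}.
\]
\end{corollary}

\begin{remark}
Our $\alpha$ is very small and far from the predicted $1/4$. We prove no upper bound on the fluctuations, and we do not show that the true exponent is independent of $\lambda$. The proofs of the two theorems use \eqref{eq:HJJ} and $\rho_c<1$ only to see that ARW is unlikely to fill an interval completely. For the Stochastic Sandpile they need only the abelian property.
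\end{remark}

\section{Proofs}

We use the site-wise construction (see \cite{Rolla}) in a form that covers both models. Put
\[
(b,p)=\Bigl(1,\frac{\lambda}{1+\lambda}\Bigr)\ \text{ for ARW},\qquad (b,p)=(2,1)\ \text{ for the Stochastic Sandpile}.
\]
Each site $x$ has a stack of \emph{moves}. A move removes $b$ particles from $x$ and sends each of them left or right according to a fair coin. The site also has \emph{capacities} $c_x(0),c_x(1),\dots$, which are Bernoulli$(p)$. All coins and capacities are independent. For a configuration $\sigma\in\mathbb{N}^n$ and an odometer $u\in\mathbb{N}^n$, let $\sigma^u\in\mathbb{Z}^n$ be the vector of particle counts after the first $u(x)$ moves have been made at each site $x$. The next move at $x$ is \emph{legal} if $\sigma^u(x)>c_x(u(x))$, and $u$ is \emph{stable} if no move is legal.

For the Stochastic Sandpile this is the usual dynamics. For ARW started with all particles active, let $c_x(k)$ indicate that a sleep instruction lies between the $k$th and $(k+1)$st jump instructions at $x$. A legal move then consists of legal topplings up to and including the next jump. When no move is legal, each remaining particle is alone and its next instruction puts it to sleep.

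Legal moves never exceed a stable odometer $u'$. Indeed, if $u\le u'$ and $u(x)=u'(x)$, then $\sigma^u(x)\le\sigma^{u'}(x)\le c_x(u(x))$. So stabilization ends at the least stable odometer. This is the standard least action principle.

Here is the plan. Reading the stacks backward from the end of a stabilization, we express $\pi_n$ through a product measure conditioned on an increasing event. The probability of that event is an explicit determinant, as in Dhar's count of recurrent Abelian Sandpile configurations \cite{Dhar}. It follows that the total information which one part of the interval carries about another, summed over all scales, is $O(\log n)$. So at most scales it is bounded. At such a scale, an insertion of particles that cannot be detected from nearby cannot be detected at all. Two such insertions can be combined into one that adds twice as many particles. The combination may be detectable, but randomizing its location hides it again after a bounded number of scales on average. In this way the number of inserted particles doubles of order $\log n$ times. An undetectable insertion of $n^\alpha$ particles forces fluctuations of that size. This last step is a familiar way to bound fluctuations from below; see Chatterjee \cite{Chatterjee}.

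Let $\Q$ be the product measure on states $\omega=(\omega_x)_{x\in\ii{1,n}}$ in which $\omega_x$ consists of the following independent data: an occupation variable $\eta_x\in\{0,1\}$ with $\Q(\eta_x=1)=p/(1+p)$, a stack of moves, and Bernoulli$(p)$ capacities $\hat c_x(1),\hat c_x(2),\dots$.

\begin{definition}
A \emph{witness} for $\omega$ is a nonzero $v\in\mathbb{N}^n$ such that
\begin{equation}\label{eq:witness}
\eta_x+bv(x)-\mathrm{in}_x(v)\le\hat c_x(v(x))\qquad\text{whenever }v(x)\ge1,
\end{equation}
where $\mathrm{in}_x(v)$ is the number of particles sent to $x$ by the first $v(y)$ moves at the neighbors $y$ of $x$. For an interval $I$, let $\R_I$ be the event that no witness is supported in $I$. Put $\R=\R_{\ii{1,n}}$ and $\mu=\Q(\,\cdot\mid\R)$.
\end{definition}

The event $\R_I$ depends only on the sites of $I$, contains $\R$, and is increasing in $\eta$. Set $\kappa=b/(2+2p)$.

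\begin{proposition}\label{prop:formula}
For every $\xi\in\{0,1\}^n$, we have $\Q(\R,\ \eta=\xi)=(n+1)\kappa^n\pi_n(\xi)$. Hence $\eta$ has law $\pi_n$ under $\mu$, and for every interval $I$,
\begin{equation}\label{eq:Z}
\Q(\R_I)=(|I|+1)\kappa^{|I|}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$. Let $\sigma$ be uniform on the cube $C_N=\ii{N+1,2N}^n$, independently of the stacks, and let $\nu_N$ be the law of its stabilization. The laws of $\sigma$ and $\sigma+\delta_x$ are within $1/N$ in total variation. By the abelian property, every limit point of $\nu_N$ is therefore invariant under adding a particle at any given site and stabilizing. The uniformly driven chain has only one stationary law, since it can reach the full configuration from every state. So $\nu_N\to\pi_n$.

Given $u\in\mathbb{N}^n$ and the stacks, let $\sigma_u$ be the unique vector in $\mathbb{Z}^n$ with $(\sigma_u)^u=\xi$. The stabilization of $\sigma$ has odometer $u$ and outcome $\xi$ exactly when $\sigma=\sigma_u$, $\xi_x\le c_x(u(x))$ for all $x$, and no odometer $u-v$ with $0\ne v\le u$ is stable. Read the stacks backward from $u$: let the $j$th move at $x$ be the original move number $u(x)-j+1$, and put $\hat c_x(j)=c_x(u(x)-j)$, for $1\le j\le u(x)$. At a site with $v(x)\ge1$, stability of $u-v$ is the inequality \eqref{eq:witness} with $\eta=\xi$. At a site with $v(x)=0$ it follows from $\xi_x\le c_x(u(x))$. The variables $c_x(u(x))$ are independent of the reversed stacks, so
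\begin{equation}\label{eq:sum}
\nu_N(\xi)=p^{|\xi|}N^{-n}\sum_{u\in\mathbb{N}^n}\P\bigl(\sigma_u\in C_N,\text{ and there is no witness }v\le u\bigr).
\end{equation}

We have $\E\sigma_u=\xi+\mathsf{L}u$, where $\mathsf L$ is the tridiagonal matrix with diagonal entries $b$ and off-diagonal entries $-b/2$. Its determinant is $(n+1)(b/2)^n$, and its inverse has positive entries. Each coordinate of $\sigma_u-\E\sigma_u$ is a sum of $O(\|u\|_\infty)$ bounded independent centered variables. We split the sum according to the position of $\E\sigma_u$.

If $\E\sigma_u$ lies at distance $r\ge N^{2/3}$ outside the cube, then $\|u\|_\infty=O(N+r)$. By Hoeffding's inequality the term is at most $C\exp(-cr^2/(N+r))$, and these terms sum to $o(1)$. There are $o(N^n)$ terms with $\E\sigma_u$ within $N^{2/3}$ of the boundary of the cube. The remaining terms have $\E\sigma_u$ deep inside the cube, and their number is $(1+o(1))N^n/\det\mathsf L$. Uniformly over them, $\P(\sigma_u\in C_N)\to1$ and $\min_xu(x)\to\infty$, so each tends to $\Q(\R\mid\eta=\xi)$. Letting $N\to\infty$ in \eqref{eq:sum} gives
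\[
\pi_n(\xi)=\frac{p^{|\xi|}\,\Q(\R\mid\eta=\xi)}{(n+1)(b/2)^n}.
\]
This is the claim, since $\Q(\eta=\xi)=p^{|\xi|}(1+p)^{-n}$. Summing over $\xi$, with $|I|$ in place of $n$, gives \eqref{eq:Z}.
\end{proof}

From now on, $\omega$ has law $\mu$ under $\P$ and $\E$. We draw two consequences from \eqref{eq:Z}. The first says that there is room to insert particles. Call an interval \emph{full} if all its sites are occupied.

\begin{lemma}\label{lem:full}
There is a sequence $s_m\to0$, depending on the model, with the following property. If an interval in $\ii{1,n}$ is divided into $k\ge\log(n+1)$ blocks of length $m$, then the expected number of full blocks is at most $s_mk$.
\end{lemma}

\begin{proof}
Let $f_m$ be the probability of the full configuration under $\pi_m$. It decays exponentially in $m$. For ARW this follows from \eqref{eq:HJJ} and $\rho_c<1$. For the Stochastic Sandpile, $\delta_x+\delta_{x+1}$ is a witness if the first moves at $x$ and $x+1$ send all four particles across the edge between them. So $f_m\le(15/16)^{\lfloor m/2\rfloor}$ by Proposition~\ref{prop:formula}.

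Let $F$ be the number of full blocks. For a block $I$, Proposition~\ref{prop:formula} shows that the $\Q$-integral of $f_m^{-\mathbf 1\{I\text{ full}\}}$ over $\R_I$ is at most $2(m+1)\kappa^m$. The event $\R$ implies $\R_I$ for each block and for the two leftover intervals. By independence and \eqref{eq:Z},
\[
\E f_m^{-F}\le(n+1)(2m+2)^k .
\]
Jensen's inequality gives the lemma with $s_m=(1+\log(2m+2))/\log(1/f_m)$.
\end{proof}

The second consequence is the bound on information. For $x\in\ii{1,n+1}$, let $\F_x$ be generated by $(\omega_y)_{y\ge x}$, and define
\[
h_x=\Q(\R\mid\F_x),\qquad \Phi_x=\log\frac{\kappa^{x-1}}{h_x}.
\]
We take the version of $h_x$ obtained by integrating out the sites to the left of $x$. It is increasing in $\eta$ and positive $\mu$-a.s. For an interval $I$, put
\[
\Phi(I)=\max_{x\in I}\Phi_x,\qquad \Delta(I)=\E\Phi(I)-\frac1{|I|}\sum_{x\in I}\E\Phi_x\ \ge0 .
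\]

\begin{lemma}\label{lem:budget}
Every interval $I\subseteq\ii{1,n}$ satisfies $\Delta(I)\le3\log(n+1)$. If $L\le\ell\le n/2$, then the average of $\Delta(\ii{s,s+L-1})$ over $s\in\ii{1,n-\ell+1}$ is at most $4\log(\ell+1)$.
\end{lemma}

\begin{proof}
Let $x\le y$. The event $\{h_x>0\}$ is contained in $\R_{\ii{x,y-1}}$, which is independent of $h_y$ under $\Q$. Hence
\[
\E\frac{h_y}{h_x}=\frac1{\Q(\R)}\int_{\{h_x>0\}}h_y\,d\Q\le\Q(\R_{\ii{x,y-1}}),
\]
and \eqref{eq:Z} turns this into
\begin{equation}\label{eq:expmoment}
\E e^{\Phi_x-\Phi_y}\le y-x+1.
\end{equation}
Write $g_x=\E\Phi_x$. Since $\Phi_{n+1}=-\log(n+1)$, taking $y=n+1$ and using Jensen's inequality gives $g_x\le0$. Also $h_x\le\Q(\R_{\ii{1,x-1}})=x\kappa^{x-1}$, so $\Phi_x\ge-\log x$. Thus all the $g_x$ lie in $[-\log(n+1),0]$.

Let $t=\max I$. Summing \eqref{eq:expmoment} over $x\in I$ with $y=t$ gives $\E e^{\Phi(I)-\Phi_t}\le|I|^2$. Therefore
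\[
\Delta(I)\le2\log|I|+\frac1{|I|}\sum_{x\in I}(g_t-g_x),
\]
which proves the first claim. For the second, note that for each $0\le i<L$ the sum $\sum_s(g_{s+L-1}-g_{s+i})$ telescopes to at most $L\log(n+1)$. So the last term above has average at most $2\ell\log(n+1)/n\le2\log(\ell+1)$.
\end{proof}

We now turn to inserting particles. Until the proofs of the theorems, the only property of $\R$ that we use is that it is increasing in $\eta$.

\begin{definition}
An \emph{insertion rule} on an interval $I$ is a Markov kernel $K$ that, given $\omega$, chooses a set $A\subseteq I$ of vacant sites with probability $K(\omega,A)$ and occupies them. We require that $K(\omega,A)$ depend only on $(\omega_x)_{x\ge\min I}$. The new state is denoted by $\omega'=\omega+A$. We write $T_K$ for the random variable $|A|$ when $\omega\sim\mu$.
\end{definition}

Let $\|\cdot\|$ denote total variation distance, and $\|\cdot\|_a$ total variation distance between restrictions to $\F_a$. The law $\mu K$ of $\omega'$ is supported on $\R$. For $a\le\min I$, the density of $\mu K$ with respect to $\mu$, and the density of its restriction to $\F_a$, are
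\begin{align}
M(\omega')&=\sum_Ap^{-|A|}K(\omega'-A,A)\,\mathbf 1_{\R}(\omega'-A),\label{eq:M}\\
M^a(\omega')&=\sum_Ap^{-|A|}K(\omega'-A,A)\,\frac{h_a(\omega'-A)}{h_a(\omega')}.\label{eq:Ma}
\end{align}
Here $A$ ranges over sets of sites of $I$ occupied in $\omega'$, and $\omega'-A$ is the state with those sites emptied. Call an outcome $(\omega,A)$ \emph{safe at $a$} if
\[
h_a(\omega')\le2h_a(\omega)\qquad\text{and}\qquad M^a(\omega')\le2 .
\]
Safety is determined by $A$ and $(\omega_x)_{x\ge a}$. Each safe term of \eqref{eq:M} is at most twice the corresponding term of \eqref{eq:Ma}, and there are no safe terms unless $M^a\le2$. Therefore
\begin{equation}\label{eq:safe}
\text{the safe outcomes contribute at most $4$ to the density $M$.}
\end{equation}

The next lemma says that where $\Phi$ does not oscillate much, an insertion that is invisible from a certain point rightward is invisible altogether.

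\begin{lemma}\label{lem:global}
For all $\delta\in(0,1)$ and $B\ge1$ there is $\theta=\theta(\delta,B)\in(0,\delta/2]$ with the following property. Let $W,G,W'$ be consecutive intervals, listed from left to right, and let $a=\min W$. Suppose that $K$ is an insertion rule on $G$ and that
\[
\|\mu K-\mu\|_a\le\theta,\qquad \E|\Phi(W)-\Phi(W')|\le B .
\]
Then $\|\mu K-\mu\|\le3\delta$, and the outcome is safe at $a$ with probability at least $1-2\delta$.
\end{lemma}

\begin{proof}
Put $r_x=h_x(\omega')/h_x(\omega)\ge1$. We first show that
\begin{equation}\label{eq:ratio}
\P(r_a>1+\delta)\le\delta .
\end{equation}
Let $s=\delta^2/6$, $U=1+3B/\delta$, and $\theta=s\delta/(6U)$. The variable $X=\Phi(W)-\Phi(W')$ is $\F_a$-measurable. Insertion in $G$ leaves $\Phi(W')$ unchanged and cannot increase $\Phi(W)$, so $X(\omega')\le X(\omega)$. Let $\bar X$ be $X$ truncated to $[-U,U]$. Then $\bar X(\omega)-\bar X(\omega')$ is nonnegative with mean at most $2U\theta$. It is at least $s$ whenever $|X(\omega)|\le U-1$ and $X(\omega)-X(\omega')>s$. Hence
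\[
\P\bigl(X(\omega)-X(\omega')>s\bigr)\le\frac B{U-1}+\frac{2U\theta}s=\frac{2\delta}3 .
\]
Off this event, a site $x\in W$ maximizing $\Phi_x(\omega')$ has $\Phi_x(\omega')\ge\Phi_x(\omega)-s$, that is, $r_x\le e^s$.

Now reveal the sites from right to left. For $x\le\min G$, let $\mathcal G_x$ be generated by $\F_x$ and $A$. Since $K$ does not look to the left of $G$, the conditional law of $\omega_{x-1}$ given $\mathcal G_x$ has density $h_{x-1}(\omega)/h_x(\omega)$ with respect to $\Q$. As $\omega'_{x-1}=\omega_{x-1}$,
\[
\E[r_{x-1}\mid\mathcal G_x]\le\frac1{h_x(\omega)}\int h_{x-1}(\omega')\,\Q(d\omega_{x-1})=r_x .
\]
So $r_x-1$ is a nonnegative supermartingale as $x$ decreases. Start it at the first $x\in W$ with $r_x\le e^s$. By optional stopping, the probability that such an $x$ exists and yet $r_a>1+\delta$ is at most $(e^s-1)/\delta\le\delta/3$. This proves \eqref{eq:ratio}.

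Let $\omega''$ agree with $\omega'$ on $\ii{a,n}$, with the other sites resampled from the conditional law of $\mu$ given these. The law of $\omega''$ is within $\theta$ of $\mu$. Given $\mathcal G_a$, the part of $\omega'$ to the left of $a$ has law $\Q$ conditioned on a set of measure $h_a(\omega)$. The corresponding part of $\omega''$ has law $\Q$ conditioned on a superset of measure $h_a(\omega')$. These two laws are at distance $1-1/r_a$. By \eqref{eq:ratio},
\[
\|\mu K-\mu\|\le\theta+\E[1-1/r_a]\le\theta+2\delta\le3\delta .
\]
Finally, $\P(M^a(\omega')>2)=\E[M^a;M^a>2]\le2\E(M^a-1)_+\le2\theta\le\delta$. Together with \eqref{eq:ratio}, this gives the claim about safety.
\end{proof}

We now carry out the doubling construction. Fix a block length $m$. For an interval $I$ whose length is a multiple of $m$, divide $I$ into blocks of length $m$ and let $z(I)$ be the expected fraction of them that are full.

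\begin{proposition}\label{prop:insert}
For all $\delta\in(0,1)$ and $\Lambda\ge1$ there is $\beta=\beta(\delta,\Lambda)\in(0,1)$ such that the following holds for $J\ge J_0(\delta,\Lambda,p,m)$. Let $I_*\subseteq\ii{1,n}$ be an interval of length $5^Jm$ with
\[
\Delta(I_*)\le\Lambda J\qquad\text{and}\qquad z(I_*)\le\delta/20 .
\]
Then there is an insertion rule $K$ on $I_*$ such that
\[
\|\mu K-\mu\|\le5\delta,\qquad \mu K\le5\mu,\qquad \P(T_K\le e^{\beta J})\le6\delta .
\]
\end{proposition}

\begin{proof}
Let $\theta=\theta(\delta,20\Lambda)$ be given by Lemma~\ref{lem:global}, and put $\tau=\theta^2/10$.

Divide $I_*$ into five equal intervals, and repeat $J$ times in all. This gives a tree whose leaves are the blocks of length $m$. The children of an internal node $I$ are denoted by $I_1,\dots,I_5$ from left to right. Give $I$ the weight $w(I)=|I|/|I_*|$. Sums over $I$ below run over the internal nodes, whose total weight is $J$. Define
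\[
D(I)=\E\Phi(I)-\frac15\sum_{i=1}^5\E\Phi(I_i)\ge0 .
\]
The weighted sum of the $D(I)$ telescopes, and the maximum of $\Phi_x$ over a leaf is at least its average. Hence
\begin{equation}\label{eq:budgets}
\sum_Iw(I)D(I)\le\Delta(I_*)\le\Lambda J,\qquad\sum_Iw(I)z(I)=Jz(I_*)\le\frac{\delta J}{20}.
\end{equation}

\emph{Step 1: the rules.} We define an insertion rule $K_I$ on every node, starting from the leaves, and write $M_I$ for the density of $\mu K_I$ and $T_I$ for $T_{K_I}$. The rule on a leaf fills all its vacancies. Suppose the rules on the children of $I$ are defined, and put
\[
\bar M_I=\frac15\sum_{i=1}^5M_{I_i},\qquad V(I)=\frac15\sum_{i=1}^5\E(M_{I_i}-\bar M_I)^2 .
\]
Call $I$ \emph{good} if
\[
V(I)\le\tau,\qquad D(I)\le4\Lambda,\qquad z(I)\le\delta/5 .
\]
This is a deterministic property of the node.

Given $\omega$, sample sets $A_1,\dots,A_5$ independently from $K_{I_1},\dots,K_{I_5}$. Let $\tilde K_I$ be the insertion rule on $I_3\cup I_4$ that inserts $A_3\cup A_4$. It equals the composition $K_{I_3}K_{I_4}$, because $K_{I_4}$ does not look at $I_3$. Say that the pair $(A_3,A_4)$ is \emph{safe} if this outcome of $\tilde K_I$ is safe at $a=\min I_2$. The rule $K_I$ picks $i\in\{1,\dots,5\}$ uniformly and independently. If $I$ is good, $i\in\{3,4\}$, and the pair is safe, it inserts $A_3\cup A_4$. Otherwise it inserts $A_i$. This is an insertion rule on $I$. It always inserts at least $A_i$, so by induction
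\begin{equation}\label{eq:zero}
\P(T_I=0)\le z(I).
\end{equation}

\emph{Step 2: at a good node the pair is invisible.} Let $I$ be good and $a=\min I_2$. The rule $K_{I_1}$ changes nothing on $\ii{a,n}$. So for $i\in\{3,4\}$,
\[
\|\mu K_{I_i}-\mu\|_a=\|\mu K_{I_i}-\mu K_{I_1}\|_a\le\tfrac12\E|M_{I_i}-M_{I_1}|\le\tfrac12\sqrt{10V(I)}\le\theta/2 .
\]
Both $K_{I_3}$ and $K_{I_4}$ act as Markov kernels on $(\omega_x)_{x\ge a}$, and therefore $\|\mu\tilde K_I-\mu\|_a\le\theta$. Moreover $|\Phi(I_2)-\Phi(I_5)|\le\sum_i(\Phi(I)-\Phi(I_i))$, whose mean is $5D(I)\le20\Lambda$. Lemma~\ref{lem:global} with $W=I_2$, $G=I_3\cup I_4$, and $W'=I_5$ gives
\begin{equation}\label{eq:good}
\|\mu\tilde K_I-\mu\|\le3\delta,\qquad\P(\text{the pair is safe})\ge1-2\delta .
\end{equation}

\emph{Step 3: there are many good nodes.} Let $\gamma$ be their total weight. If $I$ is not good, then $M_I=\bar M_I$. If $I$ is good, then $M_I\le\bar M_I+8/5$ by \eqref{eq:safe}, and $\E\bar M_I=1$ gives $\E M_I^2\le\E\bar M_I^2+6$. In either case,
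\[
\E M_I^2\le\frac15\sum_{i=1}^5\E M_{I_i}^2-V(I)+6\cdot\mathbf 1\{I\text{ is good}\}.
\]
On a leaf, \eqref{eq:M} shows that the density is at most $C_0=(1+1/p)^m$, so its second moment is at most $C_0$. Multiplying the last display by $w(I)$ and summing gives
\[
\sum_Iw(I)V(I)\le C_0+6\gamma .
\]
By \eqref{eq:budgets}, the nodes that fail the second or third condition for being good have total weight at most $J/2$. Those that fail the first have total weight at most $(C_0+6\gamma)/\tau$. Thus $J/2\le(C_0+7\gamma)/\tau$, and for large $J$,
\begin{equation}\label{eq:many}
\gamma\ge\tau J/15 .
\end{equation}

\emph{Step 4: some good node inserts many particles.} Put $\beta=\delta\tau/200$ and $H=e^{\beta J}$. We claim that some good node satisfies
\begin{equation}\label{eq:claim}
\P(|A_3|+|A_4|\le H)\le4\delta .
\end{equation}
Suppose not. At a good node, $\P(A_3=\emptyset)\le z(I_3)\le5z(I)\le\delta$ by \eqref{eq:zero}. With \eqref{eq:good}, it follows that with probability at least $\delta$ the pair is safe and $1\le|A_3|+|A_4|\le H$.

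Let $\varphi(t)=\log(1+\min(t,H))$. The quantity
\[
\varphi(|A_3|+|A_4|)-\tfrac12\bigl(\varphi(|A_3|)+\varphi(|A_4|)\bigr)
\]
is always nonnegative. If $t=|A_3|+|A_4|$ lies in $[1,H]$, then by concavity it is at least $\log\frac{1+t}{1+t/2}\ge\log\frac43$. Since $\frac25\log\frac43>\frac1{10}$, every internal node satisfies
\[
\E\varphi(T_I)\ge\frac15\sum_{i=1}^5\E\varphi(T_{I_i})+\frac\delta{10}\mathbf 1\{I\text{ is good}\}.
\]
Summing with weights and using \eqref{eq:many},
\[
\beta J+\log2\ge\log(1+H)\ge\E\varphi(T_{I_*})\ge\frac{\delta\gamma}{10}\ge\frac{\delta\tau J}{150}.
\]
This is false for large $J$, which proves the claim.

Take a good node satisfying \eqref{eq:claim}. Let $K$ insert $A_3\cup A_4$ if the pair is safe, and nothing otherwise. Then $\mu K\le5\mu$ by \eqref{eq:safe}, and the other two properties follow from \eqref{eq:good} and \eqref{eq:claim}. The parameters $p$ and $m$ entered only through $C_0$, and hence only through $J_0$.
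\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ is a rule as in Proposition~\ref{prop:insert}, that $I\supseteq I_*$, and that $H=e^{\beta J}$. If $|\eta|_I\ge y$ and $T_K>H$, then $I$ holds more than $y+H$ particles after the insertion. So $\P(|\eta|_I\ge y)-6\delta\le\P(|\eta|_I>y+H)+5\delta$, that is,
\begin{equation}\label{eq:anti}
\sup_y\P\bigl(y\le|\eta|_I\le y+H\bigr)\le11\delta .
\end{equation}

We may assume $\epsilon<1$. Take $\delta=\epsilon/11$, $\Lambda=7$, and $\alpha=\beta(\delta,\Lambda)/2$. Choose $m$ with $s_m\le\delta/20$. Let $J=\lfloor\log_5(n/m)\rfloor$ and $I_*=\ii{1,5^Jm}$. For large $n$, Lemma~\ref{lem:full} gives $z(I_*)\le\delta/20$, and Lemma~\ref{lem:budget} gives $\Delta(I_*)\le3\log(n+1)\le7J$. So Proposition~\ref{prop:insert} applies. Since $\log5<2$, we have $e^{\beta J}\ge2n^\alpha$ for large $n$, and the theorem follows from \eqref{eq:anti} with $I=\ii{1,n}$. The variance bound is the case $\epsilon=1/2$, $y=\E|\eta|$.
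\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume $\epsilon<1$, and take $\delta=\epsilon/13$, $\Lambda=7/\delta$, and $\alpha=\beta(\delta,\Lambda)/2$. Choose $m$ with $s_m\le\delta^2/40$, and let $J=\lfloor\log_5(\ell/m)\rfloor$. For each interval $I$ of length $\ell$, let $I_*$ consist of its first $5^Jm$ sites.

Let $\ell$ be large and $n\ge2\ell$. By Lemma~\ref{lem:budget}, the average of $\Delta(I_*)$ over $I$ is at most $4\log(\ell+1)\le7J$. Applying Lemma~\ref{lem:full} once for each residue class modulo $m$ shows that the expected number of full intervals of length $m$ in $\ii{1,n}$ is at most $s_mn$. There are at least $n/2$ choices of $I$, so the average of $z(I_*)$ is at most $2s_m\le\delta^2/20$. By Markov's inequality, Proposition~\ref{prop:insert} applies to all but a fraction $2\delta$ of the intervals $I$. As $e^{\beta J}\ge2\ell^\alpha$, the average in the theorem is at most $11\delta+2\delta=\epsilon$ by \eqref{eq:anti}.
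\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:remix}]
The expectation in the statement is the total variation distance between the law of $(\eta_0,\eta_t)$ and $\pi_n\otimes\pi_n$. The number of particles lost in $t$ steps is $|\eta_0|+t-|\eta_t|\ge0$, and by stationarity its mean is $t$. By Markov's inequality, $\bigl||\eta_t|-|\eta_0|\bigr|\le t/\epsilon\le n^\alpha$ with probability at least $1-\epsilon$. Under $\pi_n\otimes\pi_n$, the two counts are within $n^\alpha$ of each other with probability at most $\epsilon$, by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ld}]
Run the proof of Theorem~\ref{thm:local} with $\delta=1/24$. It gives an absolute constant $\alpha\in(0,1/2)$ such that, for large $\ell$, at least half of the intervals of length $\ell$ carry an insertion rule with $\mu K\le5\mu$ and $\P(T_K\le\ell^\alpha)\le1/4$. For large $n$ we can choose $k=\lceil n/(3\ell)\rceil$ disjoint such intervals greedily.

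Apply their rules from left to right. The resulting law is at most $5^k\mu$. No rule sees the insertions made before it, so the number of particles it inserts keeps its original distribution. By Markov's inequality, with probability at least $1/2$ the total number inserted is at least $k\ell^\alpha/2\ge n\ell^{\alpha-1}/6$. Since $|\eta|/n\to\rho_c$ in probability by \eqref{eq:HJJ}, for $\epsilon\le\ell^{\alpha-1}/7$ and large $n$ we obtain
\[
\P\bigl(|\eta|\ge(\rho_c+\epsilon)n\bigr)\ge\tfrac13\,5^{-k}\ge e^{-n/\ell}.
\]
Now take $\ell=\lfloor(7\epsilon)^{-1/(1-\alpha)}\rfloor$. Because $1/(1-\alpha)>1+\alpha$, we have $1/\ell\le\epsilon^{1+\alpha}$ for all small $\epsilon$.
\end{proof}

\end{document}
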